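\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ii}{\sqrt{-1}\,}

\title[Intermediate pseudoconvexity via a defining function]
{Intermediate pseudoconvexity of ball bundles via an explicit defining function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32L05, Secondary 32F10, 32V15.}
\keywords{Ball bundle, harmonic section, CR normal line bundle, $q$-convexity}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Adachi, Lee and Seo on holomorphic
$\B^n$-bundles over a compact Riemann surface that have a harmonic section of
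rank two at some point: the CR normal line bundle of the boundary is leafwise
positive, the bundle is $1$-convex, and its complement in the associated
projective bundle is $n$-convex but, for $n\geq2$, not $(n-1)$-convex. The
metric and both exhaustion functions come from a single defining function. The
only analytic tool beyond calculus is the Poisson equation on the base.
\end{abstract}
\maketitle

\section{Introduction}

Holomorphic disk and ball bundles over compact manifolds are a natural testing
ground for the Levi problem, since they are always locally pseudoconvex while
their global convexity depends on the base and on the holonomy. Diederich and
Ohsawa \cite{DO1} brought harmonic sections into the subject and found
plurisubharmonic exhaustion functions on disk bundles over compact K\"ahler
manifolds. Over a Riemann surface, stronger convexity properties were obtained
by Barrett \cite{Barrett}, Diederich and Ohsawa \cite{DO2}, and Adachi
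\cite{Adachi}.

For fibers of higher dimension, Seo \cite{Seo} extended the construction of
\cite{DO1} to bounded symmetric domains. Adachi, Lee and Seo \cite{ALS} then
determined the convexity of a ball bundle over a compact Riemann surface, and of
its complement, under a rank condition on a harmonic section. Takakura
\cite{Takakura} has since used their result to show that a ball bundle over a
compact Riemann surface is Stein exactly when it has no holomorphic section.

The purpose of this note is to give a simpler proof of the two theorems of
\cite{ALS}. We first fix the notation. Let $\Sigma$ be a compact connected
Riemann surface, and let $E\to\Sigma$ be a locally trivial holomorphic bundle
whose fiber is the unit ball $\B^n\subset\C^n$, $n\geq1$. Such a bundle is flat,
so it is a domain in a $\CP^n$-bundle $\widehat E\to\Sigma$. Put
$E':=\widehat E\setminus\overline E$. The locally constant sections of
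$\partial E$ form the \emph{horizontal foliation} $\mathcal F$, and the
\emph{CR normal line bundle}
\[
\mathcal N:=\bigl(T^{1,0}_{\widehat E}|_{\partial E}\bigr)/T^{1,0}_{\partial E}
\]
is holomorphic along its leaves. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{ALS}}]\label{thm:main}
If $E$ has a harmonic section whose differential has maximal real rank, namely
two, at some point, then $\mathcal N$ carries a smooth hermitian metric whose
curvature is positive along $\mathcal F$.
\end{theorem}

The statement in \cite{ALS} also asks that the genus be at least two. As noted
there, this follows from the rank condition, and we shall not use it.

The second theorem concerns the two sides of $\partial E$. A complex manifold is
called \emph{$q$-convex} if it has a smooth exhaustion function whose Levi form,
off some compact set, has fewer than $q$ non-positive eigenvalues.

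\begin{theorem}[{\cite[Theorem 1.2]{ALS}}]\label{thm:convex}
With the hypothesis of Theorem \ref{thm:main}, $E$ is $1$-convex and $E'$ is
$n$-convex. For $n\geq2$, $E'$ fails to be $(n-1)$-convex.
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{ALS} glues a metric on the rank $n$
normal bundle of $\mathcal F$, and passes to $\mathcal N$ by an orthogonal
splitting and a global frame. It then estimates the curvature by the
Cauchy--Schwarz inequality, analyzes the case of equality, and corrects the
metric with the Behnke--Stein theorem and a cut-off. For Theorem
\ref{thm:convex}, the metric is converted into a pseudo-hermitian structure and
its D'Angelo form. Convexity is deduced from the theory of the
Diederich--Forn{\ae}ss index \cite{AY} and from a pseudoconcave analogue adapted
from \cite{DM}. The last assertion is deduced from the Andreotti--Grauert
finiteness theorem \cite{AG} and Serre duality.

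We work instead with one explicit defining function $r$ of $E$, given in
\eqref{eq:r}. The metric on $\mathcal N$ is $|\partial r|$, so nothing has to be
glued or split. A second-order Taylor expansion writes its curvature as a sum of
squares, and one Poisson equation makes it strictly positive. The function
$1/|r|$ exhausts $E$ and $E'$ at once, and a single inequality controls its Levi
form on both sides. The last assertion follows from the second derivative test
on a hyperplane. None of the machinery listed above is needed.

Several ideas are taken from earlier work. Before its correction, $r$ is the
function of Diederich and Ohsawa \cite{DO1,DO2} for $n=1$, and of Seo \cite{Seo}
in general. The metric that it induces is the semi-positive metric of
\cite{ALS}, whose plan of proving semi-positivity first and then correcting from
the base we retain. For $n=1$, a correction of the defining function by a factor
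$e^{-\psi}$ appears in \cite[Proposition 3.6]{Adachi}. The passage from a
positive normal bundle to an exhaustion function goes back to Brunella
\cite{Brunella}, and the way we split the Levi form is used in the Levi-flat
case in \cite[\S2]{DO2}. Testing $q$-convexity on compact submanifolds is a
standard device. See also Remark \ref{rem:busemann}.

\section{Preliminaries}

\subsection{An invariant function on the unit ball}
We write $\langle z,w\rangle:=\sum_{j=1}^n z_j\overline w_j$ and
$e_1:=(1,0,\dots,0)$, and identify $w\in\C^n$ with $[1:w]\in\CP^n$. The group
$\operatorname{Aut}(\B^n)=PU(n,1)$ acts on $\CP^n$ through the linear maps that
preserve the form
\[
H(Z,W):=Z_0\overline W_0-\sum_{j=1}^n Z_j\overline W_j .
\]
It is transitive on $\B^n$ and contains $U(n)$. Hence every pair in
$\B^n\times\partial\B^n$ can be moved to $(0,e_1)$ by an automorphism.

For $z=[Z]\in\B^n$ and $w=[W]\in\CP^n$, consider
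\[
\delta(z,w):=\frac{H(Z,Z)\,H(W,W)}{|H(Z,W)|^2}.
\]
This quotient is invariant under the diagonal action of
$\operatorname{Aut}(\B^n)$. Its numerator vanishes exactly when
$w\in\partial\B^n$, and then its denominator does not. Thus $\delta$ is smooth
near $\B^n\times\partial\B^n$, while $1/\delta$ is smooth on all of
$\B^n\times(\CP^n\setminus\partial\B^n)$. Near $\B^n\times\partial\B^n$ we have
\begin{equation}\label{eq:b}
\delta(z,w)=e^{-b(z,w)}(1-|w|^2),\qquad
b(z,w):=\log\frac{|1-\langle z,w\rangle|^2}{1-|z|^2},
\end{equation}
where $b$ is smooth, and pluriharmonic in $w$.

\subsection{Harmonic sections}
The bundle $\widehat E$ is covered by \emph{flat charts}
$D\times\CP^n\ni(\zeta,w)$, where $D\subset\Sigma$ is a coordinate disk, $E$
corresponds to $D\times\B^n$, and the changes of the coordinate $w$ are locally
constant elements of $\operatorname{Aut}(\B^n)$. Applying a fixed automorphism
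to $w$ gives another flat chart. The leaves of $\mathcal F$ are locally the
disks $D\times\{w\}$ with $|w|=1$.

In a flat chart, a section of $E$ is a map $s=(s_1,\dots,s_n)\colon D\to\B^n$,
and its rank is the real rank of this map. The section is \emph{harmonic} if
these maps are harmonic for the Bergman metric, that is, if in real coordinates
on $\B^n$
\[
\Delta s^i+\sum_{j,k}\Gamma^i_{jk}(s)\,\nabla s^j\cdot\nabla s^k=0 .
\]
Here $\nabla$ and $\Delta=4\partial_\zeta\partial_{\overline\zeta}$ are the
Euclidean gradient and Laplacian of $D$. Since $z\mapsto-z$ is an isometry, the
coefficients of the Bergman metric are even functions, so the Christoffel
symbols $\Gamma^i_{jk}$ vanish at the origin. Therefore a harmonic section
satisfies
\begin{equation}\label{eq:harmonic}
\Delta s(\zeta_0)=0\quad\text{whenever}\quad s(\zeta_0)=0 .
\end{equation}

\subsection{The Poisson equation}\label{sect:poisson}
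We use the following classical fact (see, e.g., \cite[Chapters 8 and
9]{Donaldson}): a smooth real $2$-form on $\Sigma$ with integral zero equals
$\ii\partial\overline\partial f$ for some smooth function
$f\colon\Sigma\to\mathbb R$.

\section{Semi-positivity along the horizontal foliation}

In this section, we introduce the defining function and compute the curvature of
the metric that it induces on $\mathcal N$.

Let $s$ be a harmonic section of $E$, and let $\psi\colon\Sigma\to\mathbb R$ be
a smooth function, to be chosen later. In a flat chart, put
\begin{equation}\label{eq:r}
r(\zeta,w):=-e^{-\psi(\zeta)}\,\delta(s(\zeta),w).
\end{equation}
Since $\delta$ is invariant, $r$ does not depend on the chart. By \eqref{eq:b},
near $\partial E$ it has the form
\begin{equation}\label{eq:u}
r=e^{-u}(|w|^2-1),\qquad u(\zeta,w):=b(s(\zeta),w)+\psi(\zeta).
\end{equation}
So $r$ is a smooth defining function of $E$ in a neighborhood of $\partial E$.
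Along $\partial E$ the kernel of $\partial r$ on $(1,0)$-vectors is
$T^{1,0}_{\partial E}$, and hence
\[
\|X\|_\psi:=|\partial r(X)|,\qquad X\in T^{1,0}_{\widehat E}|_{\partial E},
\]
defines a smooth hermitian metric on $\mathcal N$.

In any flat chart, the vector field $\tau:=\sum_j w_j\,\partial/\partial w_j$ is
constant along the leaves, and \eqref{eq:u} gives $\|\tau\|_\psi=e^{-u}$ on
$\partial E$. Thus $\tau$ is a leafwise holomorphic frame of $\mathcal N$, and
the curvature along $\mathcal F$ is
\begin{equation}\label{eq:curvature}
\Theta_\psi
=2\,u_{\zeta\overline\zeta}\,d\zeta\wedge d\overline\zeta
=\Theta_0+2\,\partial\overline\partial\psi .
\end{equation}
Here $\Theta_0$ is the curvature for $\psi=0$, and forms on $\Sigma$ are pulled
back to the leaves.

\begin{proposition}\label{prop:semi}
The form $\ii\Theta_0$ is non-negative on $\partial E$. It is positive over every
point of $\Sigma$ at which $s$ has rank two.
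\end{proposition}

\begin{proof}
Given a point of $\partial E$, choose a flat chart in which it is $(\zeta_0,e_1)$
and $s(\zeta_0)=0$. Adding the expansions
\begin{align*}
\log|1-z_1|^2&=-2\operatorname{Re}z_1-(\operatorname{Re}z_1)^2
+(\operatorname{Im}z_1)^2+O(|z|^3),\\
-\log(1-|z|^2)&=|z|^2+O(|z|^4),
\end{align*}
we obtain
\[
b(z,e_1)=-2\operatorname{Re}z_1+2(\operatorname{Im}z_1)^2
+\sum_{j\geq2}|z_j|^2+O(|z|^3).
\]
Substitute $z=s(\zeta)$ and apply $\Delta$ at $\zeta_0$. The linear term
contributes nothing by \eqref{eq:harmonic}, so
\begin{equation}\label{eq:squares}
\Delta\bigl(b(s,e_1)\bigr)
=4\,|\nabla\operatorname{Im}s_1|^2+2\sum_{j\geq2}|\nabla s_j|^2
\qquad\text{at }\zeta_0 .
\end{equation}
The right-hand side is non-negative. It vanishes only if $ds_{\zeta_0}$ takes its
values in the real line $\mathbb Re_1$, which is impossible when the rank is two.
The proposition now follows from \eqref{eq:curvature}.
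\end{proof}

\begin{remark}\label{rem:busemann}
Up to a positive factor, $b(\cdot,w)$ is the Busemann function of complex
hyperbolic space at $w\in\partial\B^n$. Formula \eqref{eq:squares} is thus an
explicit instance of two classical facts, neither of which is needed for the
proof: Busemann functions in negative curvature are convex, and strictly so along
horospheres \cite{HI}; and harmonic maps pull convex functions back to
subharmonic ones \cite{Ishihara}.
\end{remark}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set where $s$ has rank two is open and non-empty. Fix an area form
$\omega>0$ on $\Sigma$, and a smooth real $2$-form $\beta$ with compact support
in this set such that $\int_\Sigma\beta=\int_\Sigma\omega$. By Section
\ref{sect:poisson}, there is a smooth real function $f$ with
$\ii\partial\overline\partial f=\omega-\beta$.

By Proposition \ref{prop:semi}, $\ii\Theta_0$ is non-negative everywhere and
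positive on the compact part of $\partial E$ lying over
$\operatorname{supp}\beta$. Hence $\ii\Theta_0\geq2\varepsilon\beta$ on
$\partial E$ for some $\varepsilon>0$. For $\psi:=\varepsilon f$, formula
\eqref{eq:curvature} gives
\[
\ii\Theta_\psi=\ii\Theta_0+2\varepsilon(\omega-\beta)\geq2\varepsilon\omega>0 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Keep $\psi$ as in the preceding proof, and put
\[
\Phi:=\frac1{|r|}=e^{\psi}\,\Bigl|\frac{1}{\delta(s,w)}\Bigr| .
\]
The formula for $\delta$ shows that $\Phi$ is smooth on all of
$\widehat E\setminus\partial E$ and tends to $+\infty$ at $\partial E$. As
$\widehat E$ is compact, $\Phi$ is an exhaustion function of both $E$ and $E'$.

Fix $p\in\partial E$ and a flat chart around it, and write $t:=1-|w|^2$. By
\eqref{eq:u}, $\log\Phi=u-\log|t|$ near $p$. The function $u$ is smooth across
$\partial E$ and pluriharmonic in $w$, and $u_{\zeta\overline\zeta}(p)>0$ by
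\eqref{eq:curvature}. So there are constants $c,C>0$ and a neighborhood of $p$ on
which
\[
u_{\zeta\overline\zeta}\geq c,\qquad
\sum_j|u_{\zeta\overline w_j}|^2\leq C^2,\qquad
|t|<\min\{1,c/C^2\}.
\]
Let $L_g$ denote the Levi form of a function $g$, and let
$X=a\,\partial/\partial\zeta+\sum_j v_j\,\partial/\partial w_j$. In this
neighborhood, on either side of $\partial E$,
\begin{equation}\label{eq:levi}
\frac{L_\Phi(X)}{\Phi}\geq L_{\log\Phi}(X)
\geq c|a|^2-2C|a||v|+\frac{|v|^2}{t}+\frac{|\langle v,w\rangle|^2}{t^2}.
\end{equation}
On $E$ we have $t>0$, so the sum of the last two terms is at least $|v|^2/|t|$
for every $v$. On $E'$ the same bound holds for $v\in\C w$, because the sum is
then $|v|^2(t+|w|^2)/t^2=|v|^2/t^2$. In both cases the right-hand side of
\eqref{eq:levi} is at least
\[
c|a|^2-2C|a||v|+\frac{|v|^2}{|t|},
\]
which is positive for $X\neq0$ since $|t|<c/C^2$.

Thus, near $p$, the form $L_\Phi$ is positive definite on $E$, and on $E'$ it is
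positive definite on the plane spanned by $\partial/\partial\zeta$ and $\tau$.
As $\dim_\C E'=n+1$, it has at most $n-1$ non-positive eigenvalues there. Since
$p$ was arbitrary, these statements hold in a neighborhood of $\partial E$, that
is, outside compact subsets of $E$ and $E'$. Hence $E$ is $1$-convex and $E'$ is
$n$-convex.

Finally, let $n\geq2$, let $\varphi$ be any smooth exhaustion function of $E'$,
and let $K\subset E'$ be a non-empty compact set. Identify one fiber of
$\widehat E$ with $\CP^n$ by a flat chart, and take $\lambda>1$ so close to $1$
that $\varphi(\lambda e_1)>\max_K\varphi$. The projective hyperplane
$P:=\{W_1=\lambda W_0\}$ of this fiber contains $\lambda e_1$ and misses
$\overline{\B^n}$. It is therefore a compact complex submanifold of $E'$ of
dimension $n-1$, and $\varphi|_P$ attains its maximum at a point outside $K$. At
that point $L_\varphi\leq0$ on $T^{1,0}_P$, so $L_\varphi$ has at least $n-1$
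non-positive eigenvalues. As $\varphi$ and $K$ were arbitrary, $E'$ is not
$(n-1)$-convex.
\end{proof}

\end{document}
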